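\documentclass[12pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\so}{{\mathbb S}^1}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}

\title{Ginzburg-Landau vortices in an arbitrary medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study planar Ginzburg-Landau energies whose density is only assumed to be comparable to the standard one. This covers all measurable weights and pinning terms that lie between two positive constants. We prove that a minimizer with boundary degree $d$ has at most $|d|$ vortex cores, each of size $O(\ve)$ and with a degree of the sign of $d$, uniformly with respect to the medium. The result holds for all quasi-minimizers. We deduce that the potential energy bound of Bethuel, Brezis, and H\'elein, and Sandier's theorem on entire minimizers, remain true for measurable coefficients.
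\end{abstract}

{\footnotesize\noindent Keywords: Ginzburg-Landau, vortex, pinning, measurable coefficients, quasi-minimizer.\\
MSC 2020: 35Q56, 35B25, 49N60.\par}

\section{Introduction}

The theory of Bethuel, Brezis, and H\'elein \cite{bbh} rests on one estimate: the potential energy of a minimizer stays bounded as $\ve\to0$. It follows that the set where the order parameter is small is covered by a bounded number of discs of radius comparable to $\ve$, the bad discs. The degrees of the vortices and the compactness of minimizers are then read off from this covering. The estimate comes from the Pohozaev identity, applied globally in \cite{bbh} and on small discs by Struwe \cite{struwe}. In an inhomogeneous material, that identity involves derivatives of the coefficients, so it gives no uniform information when they are rough or oscillate rapidly.

\smallskip
Inhomogeneous media have therefore been treated one class at a time. Smooth weights were studied by Lefter and R\u adulescu \cite{lr}, in answer to a problem of \cite{bbh}, by Beaulieu and Hadiji \cite{bh}, and by Andr\'e and Shafrir \cite{as}. Lassoued and Mironescu \cite{lm} considered a pinning term with one jump. Dos Santos and Misiats \cite{dsm} and Dos Santos \cite{ds} considered two-valued pinning terms with small or periodic inclusions. Pinning terms that oscillate at a scale much smaller than $\ve$ are homogenized by Dos Santos, Rodiac, and Sandier \cite{drs}. For measurable periodic weights, Alicandro, Braides, Cicalese, De Luca, and Piatnitski \cite{abcdp} find the $\Gamma$-limit at the order $\ln(1/\ve)$; this precision does not bound the number of bad discs. For constant anisotropic coefficients, Golovaty, Mironescu, and Sternberg \cite{gms} obtain the bad discs from a Pohozaev identity, and Venkatraman \cite{venk} computes the logarithmic cost of each degree.

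\smallskip
To our knowledge, it has remained open whether the number of vortices is bounded, and whether antivortices are excluded, when the coefficients are merely measurable. We answer both questions affirmatively. The proof uses no equation, only comparison with competitors.

\subsection{The problem}

Let $\Om\subset\R^2\sim\C$ be the image of the unit disc under an orientation-preserving bi-Lipschitz map $\Phi$. Every smooth bounded simply connected domain is of this form. Let $g:\partial\Om\to\so$ be Lipschitz, of degree $d$, and let $H^1_g$ be the class of maps in $H^1(\Om;\C)$ with trace $g$. Set
\[
e_\ve(u):=\frac12|\nabla u|^2+\frac1{4\ve^2}(1-|u|^2)^2,\qquad E_\ve(u,S):=\int_Se_\ve(u).
\]
Our model energy is
\begin{equation}\label{weighted}
\frac12\int_\Om M(x)\nabla u\cdot\nabla u+\frac1{4\ve^2}\int_\Om q(x)(1-|u|^2)^2 .
\end{equation}
Here $M$ is a symmetric $2\times2$ matrix acting on the gradient of each component of $u$. We assume only that $M$ and $q$ are measurable, with $\Lambda^{-1}\le M\le\Lambda$ and $\Lambda^{-1}\le q\le\Lambda$. They may depend on $\ve$ in any way.

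\smallskip
Following Giaquinta and Giusti \cite{gg}, we call $u\in H^1_g$ a \emph{$Q$-minimizer} of $E_\ve$, where $Q\ge1$, if
\begin{equation}\label{qmin}
E_\ve(u,S)\le Q\,E_\ve(v,S)\quad\text{for all $v\in H^1_g$ and all measurable $S\supset\{u\ne v\}$.}
\end{equation}
Since $\nabla u=\nabla v$ a.e.\ on $\{u=v\}$, it is enough to check this for $S=\{u\ne v\}$. Hence any minimizer in $H^1_g$ of an integral $\int_\Om F(x,u,\nabla u)$ with
\begin{equation}\label{general}
\Lambda^{-1}e_\ve(u)\le F(x,u,\nabla u)\le\Lambda e_\ve(u)
\end{equation}
is a $\Lambda^2$-minimizer. The Borel function $F$ need not be continuous, convex, or invariant under rotations of $u$.

\smallskip
Besides \eqref{weighted}, this includes the planar Frank energy with measurable elastic coefficients $K_1(x),K_3(x)\in[\Lambda^{-1},\Lambda]$. Indeed, after subtraction of the null Lagrangian $\Lambda^{-1}\det\nabla u$, the density $\frac12K_1(\operatorname{div}u)^2+\frac12K_3(\operatorname{curl}u)^2$ is comparable to $|\nabla u|^2$. Pinning terms reduce to \eqref{weighted}; see Corollary \ref{pinning}.

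\subsection{The main results}

Our main result is Theorem \ref{main}. For small $\ve$, a $Q$-minimizer satisfies $|u|\ge3/4$ outside at most $|d|$ bad discs of diameter $O(\ve)$. Each bad disc has a nonzero degree, with the sign of $d$. The constants depend only on $Q$, $\Om$, and $g$.

\smallskip
Away from the bad discs, $|u|$ approaches $1$ at an algebraic rate, and the energy outside their $t$-neighborhood is $O(\ln(2/t))$ (Theorem \ref{away}). This gives compactness in $W^{1,p}$ for $p<2$, and in $H^1$ away from at most $|d|$ points, both in the weak sense (Corollary \ref{compact}). For \eqref{weighted}, the potential energy of a minimizer is bounded in terms of $\Lambda$, $\Om$, and $g$ (Corollary \ref{potential}). There is a corresponding result for measurable pinning terms (Corollary \ref{pinning}).

\smallskip
In the whole plane we assume no bound on $u$ or on its energy. An entire quasi-minimizer has finitely many bad discs, all of one sign (Theorem \ref{entire}). Entire minimizers of \eqref{weighted} have finite potential energy, which Sandier \cite{sandier} proved for constant coefficients.

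\smallskip
We do not assert that there are $|d|$ well separated vortices. That part of the classical picture fails in this generality: for a suitable $M$, the whole degree is carried by one disc of radius $O(\ve)$ (Proposition \ref{example}).

\smallskip
The difficulty is that \eqref{qmin} loses a factor $Q$, so that matching upper and lower bounds are not available. To rule out a vortex and an antivortex, we must remove them by a modification whose cost is a \emph{small fraction} of the energy it replaces. On a long annulus where $u$ has positive degree, we select a ribbon across which the phase makes exactly one turn, and make $u$ almost constant on it. This lowers the degree by one at almost no cost (Lemma \ref{ribbon}). At the few scales where this cannot be done, we use a thin dipole. The resulting comparison is Proposition \ref{nodipole}.

\smallskip
The other tools are known. We use the hole filling of Widman \cite{widman}, the averaged projection of Hardt, Kinderlehrer, and Lin \cite{hkl}, and dipoles of the type introduced by Brezis, Coron, and Lieb \cite{bcl}. We arrange the bad set in nested groups, and exclude groups of degree zero by $\eta$-ellipticity, as in \cite[Section 13]{gms}.

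\section{Preliminaries}\label{prelim}

If $u$ is a $Q$-minimizer of $E_\ve$, then $y\mapsto u(\Phi(\ve y))$ is a $Q'$-minimizer of $E_1$ in the disc of radius $1/\ve$, with $Q'$ depending only on $Q$ and $\Phi$. The proofs therefore take place in the following \emph{normalized setting}. We write $e=e_1$ and $E=E_1$, and consider two cases together.
\begin{enumerate}
\item $\Om=B_R(0)$ with $16\le R<\infty$, and $u(y)=g(y/R)$ on $\partial\Om$, where $g:\so\to\so$ is Lipschitz. We set $G(y):=\min(1,2|y|/R)\,g(y/|y|)$ and extend $u$ by $G$ outside $\Om$.
\item $\Om=\R^2$, $R=\infty$, $G\equiv1$, and $u\in H^1_{loc}(\R^2;\C)$.
\end{enumerate}
A \emph{competitor} is a map $v\in H^1_{loc}(\R^2;\C)$ that equals $u$ outside a bounded subset of $\Om$. In both cases, the hypothesis is that $E(u,S)\le QE(v,S)$ for every competitor $v$ and every bounded measurable $S\subset\R^2$ containing $\{u\ne v\}$.

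\smallskip
The constants $C,c>0$ and $\theta\in[1/2,1)$ may change from line to line. They depend only on \emph{the data}: $Q$, the bi-Lipschitz constant of $\Phi$, and the Lipschitz constant of $g$. In the second case they depend only on $Q$. Thus $|G|\le1$ and $|\nabla G|\le C/R$. We fix $c_0\in(0,1/16]$, depending on the data, such that
\begin{equation}\label{arc}
[\,t\le c_0R,\ \overline B_t(x)\not\subset\Om\,]\implies G(\overline B_t(x))\text{ lies in an arc of $\so$ of length }1.
\end{equation}

Set
\[
A(x,r):=\{y;\ r\le|y-x|\le4r\}.
\]
We need two geometric facts. First, the part of a closed annulus that lies outside $\Om$ is connected. Indeed, it meets each concentric circle in a possibly empty arc, and these arcs are centered on a common ray. Second, if $B_{2r}(x)\not\subset\Om$, then $A(x,r)\setminus\Om$ contains a disc of radius $r$, since $\Om$ is convex. Consequently, the Poincar\'e inequality
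\begin{equation}\label{poincare}
\int_{A(x,r)}|\psi|^2\le Cr^2\int_{A(x,r)}|\nabla\psi|^2
\end{equation}
holds if $\psi$ has mean zero, and also if $B_{2r}(x)\not\subset\Om$ and $\psi=0$ on $A(x,r)\setminus\Om$.

\begin{lemma}\label{holder}
There is $\alpha\in(0,1)$, depending on the data, such that
\[
E(u,B_1(x))\le C,\qquad|u(x)|\le C,\qquad|u(x)-u(y)|\le C|x-y|^\alpha
\]
for all $x,y\in\R^2$. Moreover,
\begin{equation}\label{pointwise}
\big||u(x)|-1\big|^{2+2/\alpha}\le CE(u,B_1(x)).
\end{equation}
\end{lemma}

\begin{proof}
All discs are centered at $x$. Let $Y(t):=E(u,B_t)$ and $2\le t<t'\le3$. Compare $u$ with $v=u+\chi(G-u)$, where the cutoff $\chi$ equals $1$ on $B_t$ and $0$ outside $B_{t'}$. We have $e(v)\le C$ on $B_t$. Since $|u|^4\le C(e(u)+1)$, Young's inequality gives $e(v)\le Ce(u)+C(t'-t)^{-4}$ on $B_{t'}\setminus B_t$. Hence $Y(t)\le C(Y(t')-Y(t))+C(t'-t)^{-4}$. Filling the hole, that is, adding $CY(t)$ to both sides, we get
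\[
Y(t)\le\theta Y(t')+(t'-t)^{-4}.
\]
Iteration along $t_k=3-\tau^k$, with $\theta<\tau^4<1$, yields $Y(2)\le C$. In particular, $\|u\|_{L^8(B_2)}\le C$.

\smallskip
Now let $r\le1/4$. Let $h$ be the mean of $u$ on $A(x,r)$ if $B_{2r}\subset\Om$, and let $h=G$ otherwise. Compare $u$ with $u+\chi(h-u)$, where $\chi=1$ on $B_r$ and $\chi=0$ outside $B_{2r}$. By \eqref{poincare} and the $L^8$ bound,
\[
\int_{B_r}|\nabla u|^2\le C\int_{A(x,r)}|\nabla u|^2+C\int_{B_{4r}}(1+|u|^4)\le C\int_{A(x,r)}|\nabla u|^2+Cr .
\]
Hole filling gives $\int_{B_r}|\nabla u|^2\le Cr^{2\alpha}$. Morrey's lemma and the $L^8$ bound give the two pointwise estimates. Finally, if $m=||u(x)|-1|$, then $||u|-1|\ge m/2$ on the disc of radius $cm^{1/\alpha}\le1$. This proves \eqref{pointwise}.
\end{proof}

The next lemma joins two maps of equal degree without changing the boundary datum.

\begin{lemma}\label{glue}
Let $r\ge1$ and $A=A(x,r)$. Let $f_0,f_1\in H^1(A;\C)$ be continuous, with $1/2\le|f_0|,|f_1|\le2$, and with the same degree. Assume that $B_{2r}(x)\subset\Om$, or that $f_0=f_1$ on $A\setminus\Om$. Then there is $f\in H^1(A;\C)$ such that $f=f_0$ on $\partial B_r(x)$, $f=f_1$ on $A\setminus(B_{2r}(x)\cap\Om)$, and
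\[
E(f,A)\le C\big(E(f_0,A)+E(f_1,A)+1\big).
\]
If $B_{2r}(x)\not\subset\Om$, the term $1$ can be omitted. If $B_{2r}(x)\subset\Om$, it can be omitted after multiplying $f_0$ by a suitable constant of modulus one.
\end{lemma}

\begin{proof}
Write $f_0=f_1e^\zeta$, with $\zeta\in H^1(A;\C)$ continuous. If $B_{2r}(x)\not\subset\Om$, then $\zeta$ takes values in $2\pi i\Z$ on the connected set $A\setminus\Om$, and we normalize it to vanish there. Otherwise, we normalize the mean of $\operatorname{Im}\zeta$ to lie in $[0,2\pi)$; a rotation of $f_0$ makes this mean zero.

Set $f:=f_1e^{\chi\zeta}$, where $\chi(y)=(2-|y-x|/r)^+$. Since $|f|$ lies between $|f_0|$ and $|f_1|$, the potential term of $f$ is at most the sum of those of $f_0$ and $f_1$. Also,
\[
|\nabla\zeta|\le C(|\nabla f_0|+|\nabla f_1|),\qquad|\nabla f|\le C(|\nabla f_0|+|\nabla f_1|+|\zeta|/r).
\]
As $r\ge1$, the term $(\operatorname{Re}\zeta)^2/r^2$ is controlled by the two potential terms. We estimate $\operatorname{Im}\zeta$ by \eqref{poincare}.
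\end{proof}

\section{Logarithmic growth of the energy}

We work in the normalized setting. Our aim is a bound on every disc, however small it is compared with $\Om$.

\begin{prop}\label{log}
For $x\in\R^2$ and $2\le r\le4R$, we have $E(u,B_r(x))\le C\ln r$.
\end{prop}

It follows from an inequality whose right-hand side is sublinear in the energy.

\begin{lemma}\label{sqrt}
Let $r=2^j\le4R$, with $j\ge3$, and let $\Delta:=E(u,B_{2r}(x)\setminus B_r(x))$. Then
\[
E(u,B_r(x))\le C(1+\sqrt\Delta\,)\ln r .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{log}, assuming Lemma \ref{sqrt}]
Set $Y_j:=E(u,B_{2^j}(x))$ and $k_j:=Y_j/j$. For some $C_1\ge1$, we have
\begin{equation}\label{rec}
k_j\le C_1\big(1+\sqrt{Y_{j+1}-Y_j}\,\big)\qquad\text{if }8\le2^j\le4R .
\end{equation}
Suppose that $k_j\ge8C_1^2$ for such a $j$. Then $Y_{j+1}-Y_j\ge k_j^2/(4C_1^2)$, and therefore
\begin{equation}\label{incr}
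k_{j+1}\ge k_j+\frac{k_j^2}{8C_1^2(j+1)}.
\end{equation}
This inequality propagates to all later indices for which \eqref{rec} holds.

\smallskip\noindent
{\it Case 1. $R<\infty$.} Let $j_*$ be the first index with $2^{j_*}>4R$. Comparison with the map $\min(1,|y|)\,g(y/|y|)$ gives $E(u,\Om)\le C\ln R$, whence $k_{j_*}\le C$. By \eqref{incr}, we have $k_j\le\max(8C_1^2,k_{j_*})$ for $3\le j\le j_*$.

\smallskip\noindent
{\it Case 2. $R=\infty$.} By \eqref{rec}, the numbers $z_j:=1+Y_j/j^2$ satisfy $z_j\le3C_1\sqrt{z_{j+1}}$. Thus $z_j\le9C_1^2(z_{j+n})^{2^{-n}}$ for all $n$. Lemma \ref{holder} gives $z_{j+n}\le C4^{j+n}$, so $z_j\le9C_1^2$ and $k_j\le Cj$. If some $k_j$ were at least $8C_1^2$, then this bound and \eqref{incr} would give
\[
\frac1{k_l}-\frac1{k_{l+1}}\ge\frac c{l+1}\qquad\text{for all }l\ge j.
\]
This is impossible, because the harmonic series diverges.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sqrt}]
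All discs in the domain are centered at $x$. Let $1\le n\le r/2$ be an integer. Divide $B_{2r}\setminus B_r$ into $n$ annuli of width $r/n\ge2$, and choose one, $B_{t'}\setminus B_t$, on which the energy is at most $\Delta/n$. Set $w:=u+\chi(G-u)$, where $\chi=1$ on $B_t$, $\chi=0$ outside $B_{t'-1}$, and $|\nabla\chi|\le2n/r$. Since $u$ is bounded,
\begin{equation}\label{wbound}
\int_{B_{t'}}|\nabla w|^2\le C(\Delta/n+n).
\end{equation}

For $|\xi|<1/4$, let $\Pi_\xi(z)$ be the point where the ray from $\xi$ through $z$ meets $\so$. Set $P_\xi(z):=\min(1,r|z-\xi|)\,\Pi_\xi(z)$. This map is Lipschitz, fixes $\so$, and satisfies
\[
|DP_\xi(z)|\le C\min(r,|z-\xi|^{-1}),\qquad|P_\xi(z)-z|\le C\big||z|-1\big|.
\]
For each $z$, the average of $|DP_\xi(z)|^2$ over $\xi$ is at most $C\ln r$, and the average of $(1-|P_\xi(z)|^2)^2$ is at most $Cr^{-2}$. By \eqref{wbound} and Fubini's theorem, some $\xi$ satisfies
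\[
E(P_\xi\circ w,B_{t'})\le C(\Delta/n+n)\ln r.
\]
Define $v:=P_\xi\circ w$ in $B_{t'-1}$, $v:=u$ outside $B_{t'}$, and
\[
v(y):=u(y)+(t'-|y-x|)\big(P_\xi(u(y))-u(y)\big)\qquad\text{in }B_{t'}\setminus B_{t'-1}.
\]
Outside $\Om$ we have $w=u\in\so$, so $v$ is a competitor. In the last annulus, $w=u$ and $e(v)\le Ce(u)+C|\nabla(P_\xi\circ w)|^2$. Hence $E(u,B_r)\le C(\Delta/n+n)\ln r$. Since $\Delta\le Cr^2$ by Lemma \ref{holder}, we may choose $n$ comparable to $1+\sqrt\Delta$.
\end{proof}

\section{\texorpdfstring{$\eta$}{eta}-ellipticity and occupied scales}

We remain in the normalized setting. Let $\sigma\in(0,1/4]$ be a parameter, to be fixed in Section \ref{sdipole}. The \emph{bad set}
\[
Z:=\{y\in\R^2;\ ||u(y)|-1|\ge\sigma\}
\]
is closed and contained in $\Om$. {\it Constants that also depend on $\sigma$ are written $C_\sigma$, $c_\sigma$. The constants $C$ and $c$ do not depend on $\sigma$.}

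\begin{lemma}\label{eta}
There is $\eta>0$, depending on $\sigma$ and the data, such that
\[
E(u,B_r(x))\ge\eta\ln r-1/\eta\qquad\text{for }x\in Z,\ 1\le r\le R.
\]
\end{lemma}

Given a center $x$, we call an integer $j\ge0$ \emph{occupied} if $A(x,4^j)$ meets $Z$. Few indices are occupied.

\begin{coro}\label{occupied}
Let $x\in\R^2$, $J\ge1$, and $4^J\le R$. At most $C_\sigma\sqrt J$ of the indices $0,\dots,J-1$ are occupied.
\end{coro}

Both statements rely on the following estimate for annuli of degree zero.

\begin{lemma}\label{zero}
Let $1\le r\le c_0R/4$. If $1/2\le|u|\le2$ on $A(x,r)$ and $u$ has degree zero there, then
\[
E(u,B_r(x))\le C\big(E(u,A(x,r))+r^2/R^2\big).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{glue}, without the term $1$, with $f_1=u$. If $B_{2r}(x)\subset\Om$, let $f_0$ be a suitable constant of modulus one. Otherwise let $f_0=G$, which is $\so$-valued on $\overline B_{4r}(x)$ by \eqref{arc}. In both cases $E(f_0,B_{4r}(x))\le Cr^2/R^2$. Compare $u$ with the map equal to $f_0$ in $B_r(x)$, to $f$ in $A(x,r)$, and to $u$ elsewhere.
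\end{proof}

\begin{proof}[Proof of Lemma \ref{eta}]
By \eqref{pointwise}, a unit disc centered in $Z$ has energy at least $c_\sigma$. We claim that, with a smaller constant,
\[
E(u,B_{8t}(x)\setminus B_{t/2}(x))\ge c_\sigma\qquad\text{for }2\le t\le c_\sigma R .
\]
If $A(x,t)$ meets $Z$, the larger annulus contains such a unit disc. If $A(x,t)$ misses $Z$ and the degree is nonzero, the Cauchy-Schwarz inequality on circles gives $E(u,A(x,t))\ge c$. If it misses $Z$ and the degree is zero, we use Lemma \ref{zero} and the lower bound on $E(u,B_1(x))$. This proves the claim. It remains to sum over $t=2\cdot16^k$ with $8t\le\min(r,c_\sigma R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{occupied}]
Suppose that $n$ of the indices $1,\dots,J-1$ are occupied. For each such $j$, take a disc of radius $4^j/2$ centered in $Z\cap A(x,4^j)$. Its energy is at least $\eta j\ln2-1/\eta$. These discs lie in $B_{2\cdot4^J}(x)$, and no point belongs to more than two of them. The $n$ indices have sum at least $n^2/2$. Proposition \ref{log} therefore gives $c\eta n^2\le CJ+n/\eta\le C_\sigma J$.
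\end{proof}

\section{Removal of a pair of opposite vortices}\label{sdipole}

The setting is still the normalized one. Given an integer $T\ge2$, we call a disc $B_r(x)$ \emph{isolating} if
\[
x\in Z,\qquad1\le r\le4^{-T}c_0R,\qquad Z\cap\{y;\ r\le|y-x|\le4^Tr\}=\emptyset .
\]
Its degree is the degree of $u$ on $\partial B_r(x)$. The following proposition is the central step of the paper.

\begin{prop}\label{nodipole}
There are $\sigma\in(0,1/4]$ and $T_0\ge2$, depending only on the data, with the following property. Let $T\ge T_0$, let $a,b\in Z$, and set $\rho:=|a-b|$. Assume that every isolating disc $B_r(a)$ with $r\le\rho/2$ has positive degree, and that every isolating disc $B_r(b)$ with $r\le\rho/2$ has negative degree. Then $\rho\le\rho_0$, where $\rho_0$ depends only on $T$ and the data.
\end{prop}

We use two constructions, whose proofs are given at the end of the section. The first lowers the degree on an annulus.

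\begin{lemma}\label{ribbon}
Let $\cN=\{y;\ r_1\le|y-x|\le r_2\}$, with $1\le r_1<r_2\le c_0R$. Assume that $\cN\cap Z=\emptyset$ and that $u$ has degree $D\ge1$ on $\cN$. Then there are a measurable set $V\subset\cN$ and a continuous map $h\in H^1(\cN;\C)$ of degree $D-1$ such that
\begin{gather}
1/2\le|h|\le2,\qquad h=u\text{ on }\cN\setminus(V\cap\Om),\notag\\
E(h,V)\le C\big(\sigma E(u,\cN)+1\big),\label{cost}\\
E\big(u,V\cap(B_{t'}(x)\setminus B_t(x))\big)\ge c\ln(t'/t)\qquad\text{for }r_1\le t<t'\le r_2.\label{gain}
\end{gather}
By conjugation, the same holds when $D\le-1$, with $h$ of degree $D+1$.
\end{lemma}

The second provides many dipoles with disjoint supports.

\begin{lemma}\label{channels}
Let $a\neq b$ be points of $\Om$, let $\rho=|a-b|$, and let $m\ge1$ be an integer. There are disjoint measurable sets $\Sigma_1,\dots,\Sigma_m\subset\Om\cap B_{2\rho}(a)$ and locally Lipschitz maps $w_k:\R^2\setminus\{a,b\}\to\so$, of degree $-1$ around $a$ and $1$ around $b$, such that
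\[
w_k=1\text{ outside }\Sigma_k,\qquad|\nabla w_k(y)|\le\frac{Cm}{\min(|y-a|,|y-b|)} .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{nodipole}, assuming Lemmas \ref{ribbon} and \ref{channels}]
The parameters $\sigma$, $m$, and $T_0$ are chosen at the end. Let $J$ be the largest integer with $4^J\le c_0\rho/2$. We have to bound $J$, and may assume that $J\ge1$. Since $\rho\le2R$, we have $4^J\le c_0R$. By Proposition \ref{log},
\begin{equation}\label{budget}
E(u,B_{2\rho}(a))\le CJ .
\end{equation}
The discs $B_{4^J}(a)$ and $B_{4^J}(b)$ are disjoint and contained in $B_{2\rho}(a)$.

\smallskip\noindent
{\it Step 1. Choice of a dipole.} By \eqref{budget}, one of the pairs $(\Sigma,w)$ of Lemma \ref{channels} satisfies
\begin{equation}\label{thin}
E(u,\Sigma)\le CJ/m .
\end{equation}
Set $\widetilde w(y):=1+(w(y)-1)\min(1,|y-a|,|y-b|)$. This map is Lipschitz, and $|\widetilde w|\le1$. It equals $1$ outside $\Sigma$, and equals $w$ outside $B_1(a)\cup B_1(b)$. We have
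\begin{equation}\label{wscale}
\int_X|\nabla\widetilde w|^2\le Cm^2
\end{equation}
when $X$ is $B_1(x)$ or $A(x,4^j)$, with $x\in\{a,b\}$ and $0\le j<J$. The same holds when $X$ is the complement of $B_{4^J}(a)\cup B_{4^J}(b)$.

\smallskip\noindent
{\it Step 2. Necks.} For $x\in\{a,b\}$, consider the maximal runs of consecutive unoccupied indices in $\{0,\dots,J-1\}$. If a run has at least $3T$ elements, we call the union $\cN$ of the corresponding annuli $A(x,4^j)$ a \emph{neck}. In each neck, choose $A'$ among the first $T$ annuli and $A''$ among the last $T$, so that
\begin{equation}\label{ends}
E(u,A')+E(u,A'')\le2E(u,\cN)/T .
\end{equation}
Let $\cN^\circ$ be the union of the annuli that lie between $A'$ and $A''$.

By Corollary \ref{occupied}, there are at most $C_\sigma\sqrt J$ necks. Moreover, all but at most $C_\sigma T\sqrt J$ of the annuli $A(x,4^j)$, $0\le j<J$, are contained in one of the sets $\cN^\circ$.

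\smallskip\noindent
{\it Step 3. The competitor.} The inner circle of a neck bounds an isolating disc. By hypothesis, $u$ therefore has positive degree on the necks around $a$ and negative degree on the necks around $b$. Let $h_\cN$ and $V_\cN$ be given by Lemma \ref{ribbon}. On $\cN$, the maps $h_\cN$ and $u\widetilde w=uw$ have the same degree, and both equal $u$ outside $\Om$.

Define $v:=h_\cN$ on each $\cN^\circ$, and $v:=u\widetilde w$ outside all the sets $A'\cup\cN^\circ\cup A''$. On $A'$ and $A''$, join these two maps by Lemma \ref{glue}. Then $v$ is a competitor. It equals $u$ outside $S:=S_1\cup S_2\cup S_3$, where
\[
S_1:=\bigcup_\cN(V_\cN\cap\cN^\circ),\qquad S_2:=\bigcup_\cN(A'\cup A''),\qquad S_3:=\Sigma\setminus\bigcup_\cN(A'\cup\cN^\circ\cup A'').
\]

\noindent
{\it Step 4. Comparison on $S$.} By \eqref{gain} and Step 2,
\[
E(u,S)\ge E(u,S_1)\ge cJ-C_\sigma T\sqrt J .
\]
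The necks are disjoint, so \eqref{cost} and \eqref{budget} give
\[
E(v,S_1)\le\sum_\cN E(h_\cN,V_\cN)\le C\sigma J+C_\sigma\sqrt J .
\]
If $A$ is $A'$ or $A''$, then $E(h_\cN,A)\le E(u,A)+E(h_\cN,V_\cN)$ and $E(uw,A)\le2E(u,A)+Cm^2$. Lemma \ref{glue} and \eqref{ends} thus yield
\[
E(v,S_2)\le C(\sigma+1/T)J+C_\sigma m^2\sqrt J .
\]
On $S_3$ we have $|\nabla v|\le|\nabla u|+C|\nabla\widetilde w|$. Also, $v$ is bounded, and $|v|=|u|$ on $S_3$ outside two unit discs. By \eqref{thin}, \eqref{wscale}, and Step 2,
\[
E(v,S_3)\le CJ/m+C_\sigma m^2T\sqrt J .
\]
The inequality $E(u,S)\le QE(v,S)$ now gives
\[
J\le C_2\Big(\sigma+\frac1m+\frac1T\Big)J+C_\sigma m^2T\sqrt J,
\]
where $C_2$ depends only on the data. Fix $\sigma$, $m$, and $T_0$ so that $C_2(\sigma+1/m+1/T_0)\le1/2$. Then $\sqrt J\le2C_\sigma m^2T$, which bounds $\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ribbon}]
Write $u=e^{\ell+i\varphi}$ on $\cN$, where $\ell=\ln|u|$ and $\varphi:\cN\to\R/2\pi D\Z$ is continuous. Then $|\ell|\le2\sigma\le1/2$ and $|\nabla\ell|+|\nabla\varphi|\le C|\nabla u|$. On each circle centered at $x$, the map $\varphi$ has degree one, and is therefore onto.

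\smallskip\noindent
{\it Case 1. $D=1$.} Take $V=\cN$. Take $h=1$ if $\overline B_{r_2}(x)\subset\Om$, and $h=G$ otherwise. By \eqref{arc}, $h$ is $\so$-valued, has degree zero, and satisfies $E(h,\cN)\le C$.

\smallskip\noindent
{\it Case 2. $D\ge2$.} The set $\cN\setminus\Om$ is connected. By \eqref{arc}, its image under $\varphi$ lies in an arc $[s_0-1,s_0]$. For $s\in[s_0,s_0+1]$, set
\[
V_s:=\varphi^{-1}\big((s,s+2\pi)\big),\qquad\gamma_s:=\dist(\varphi-s,2\pi\Z).
\]
Since $2\pi+2\le2\pi D$, we have $V_s\subset\Om$. Define
\[
h_s:=\begin{cases}
\exp\big(is+\operatorname{sgn}(\ell)\,(|\ell|-\gamma_s)^+\big)&\text{on }V_s,\\
u&\text{on }\cN\setminus V_s.
\end{cases}
\]
The two formulas agree when $\varphi=s$ or $\varphi=s+2\pi$. Thus $h_s$ is a Lipschitz function of $(\ell,\varphi)$, with an absolute Lipschitz constant. Its argument, as a function of $\varphi$, is constant on an arc of length $2\pi$ and has slope one elsewhere. So $h_s$ has degree $D-1$. Its modulus lies between $|u|$ and $1$. It follows that $e(h_s)\le Ce(u)$.

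On $V_s\cap\{\gamma_s>2\sigma\}$, the map $h_s$ is the constant $e^{is}$ and has no energy. For a fixed point $y$, the set of $s\in[s_0,s_0+1]$ with $\gamma_s(y)\le2\sigma$ has measure at most $4\sigma$. Hence
\[
\int_{s_0}^{s_0+1}E(h_s,V_s)\,ds\le C\sigma E(u,\cN).
\]
We choose $s$ such that $h:=h_s$ and $V:=V_s$ satisfy \eqref{cost}.

\smallskip
In both cases, the surjectivity of $\varphi$ gives $\int_{V\cap\partial B_r(x)}|\nabla\varphi|\ge2\pi$ for a.e.\ $r\in(r_1,r_2)$. By the Cauchy-Schwarz inequality, $\int_{V\cap\partial B_r(x)}|\nabla u|^2\ge c/r$. Integrating in $r$ proves \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{channels}]
The midpoint of $[a,b]$ belongs to a disc of radius $\rho/2$ contained in $\Om$. When $R<\infty$, this disc is obtained by shrinking $\Om$ towards the midpoint. Choose a point $p$ in it at distance at least $\rho/4$ from the line $ab$. The triangle $abp$ lies in $\Om\cap B_{2\rho}(a)$. Its sides have length at most $2\rho$, and its barycentric coordinates $\lambda_a,\lambda_b,\lambda_p$ have gradients at most $8/\rho$.

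On the triangle, with $a$ and $b$ removed, set
\[
\tau:=\frac{\lambda_p}{1-\max(\lambda_a,\lambda_b)}\in[0,1].
\]
Then $\tau=0$ on the side $ab$, and $\tau=1$ on the other two sides. The denominator at $y$ is at least $\min(|y-a|,|y-b|)/(2\rho)$. Hence $|\nabla\tau(y)|\le C/\min(|y-a|,|y-b|)$.

Let $\Sigma_k:=\{k-1<m\tau<k\}$. Set $w_k:=e^{\pm2\pi im\tau}$ on $\Sigma_k$ and $w_k:=1$ elsewhere, with the sign that gives degree $-1$ around $a$. Since $w_k=1$ far away, the degree around $b$ is $1$.
\end{proof}

\section{Structure of the bad discs}

We can now prove our main result. We state it in the original variables.

\begin{theo}\label{main}
There are $\ve_0>0$ and $C$, depending only on the data, with the following property. Let $0<\ve\le\ve_0$, and let $u\in H^1_g$ be a $Q$-minimizer of $E_\ve$. Then $u$ is continuous in $\overline\Om$, $|u|\le C$, and there are pairwise disjoint Jordan domains $\omega_1,\dots,\omega_N\subset\Om$, with $0\le N\le|d|$, such that:
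\begin{enumerate}
\item each $\omega_i$ has diameter at most $C\ve$;
\item $3/4\le|u|\le5/4$ in $\overline\Om\setminus\bigcup_i\omega_i$;
\item the degrees $d_i:=\deg(u/|u|,\partial\omega_i)$ are nonzero, have the sign of $d$, and have sum $d$.
\end{enumerate}
\end{theo}

We call the sets $\omega_i$ the \emph{bad discs}. The theorem follows from a statement in the normalized setting, which includes the case $R=\infty$. {\it From now on, $\sigma$ is the number given by Proposition \ref{nodipole}.} In particular, $\eta$ and $C_\sigma$ depend only on the data.

\begin{prop}\label{cores}
There are $T$, $r^*$, and $R_0$, depending only on the data, such that the following holds for $R_0\le R\le\infty$. The set $Z$ is covered by a locally finite family of pairwise disjoint isolating discs $B_{r_i}(x_i)$, with $r_i\le r^*$, whose degrees $d_i$ are nonzero and all have the same sign.
\end{prop}

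\begin{proof}
{\it Step 1. Clusters.} A \emph{cluster} is the intersection of $Z$ with an isolating disc. It is compact and relatively open in $Z$. If two isolating discs $B_r(x)$ and $B_{r'}(x')$ meet and $r'\le r$, then $B_{r'}(x')\subset B_{3r}(x)$. Hence $Z\cap B_{r'}(x')\subset Z\cap B_r(x)$. So two clusters are nested or disjoint, and disjoint clusters come from disjoint discs.

The degree of an isolating disc is the Brouwer degree of $u$ on it, at the value $0$. All zeros of $u$ lie in $Z$. By excision, this degree depends only on the cluster, and it is additive when a cluster is partitioned into clusters.

\smallskip\noindent
{\it Step 2. Large isolating discs have nonzero degree.} Let $B_r(x)$ be an isolating disc of degree zero. By Proposition \ref{log}, one of the annuli $A(x,4^jr)$, $0\le j<T$, has energy at most $C\ln(4^Tr)/T$. Lemmas \ref{eta} and \ref{zero} then give
\[
\eta\ln r-1/\eta\le E(u,B_r(x))\le C_3\Big(\frac{\ln r}T+1\Big),
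\]
with $C_3$ independent of $T$. Fix $T\ge\max(T_0,2C_3/\eta)$. Then $r\le C$. We may thus fix $r_*\ge\max(1,\rho_0)$ such that every isolating disc of radius at least $r_*$ has nonzero degree.

\smallskip\noindent
{\it Step 3. Cores.} By Corollary \ref{occupied}, there is $J$, depending only on the data, with the following property. If $4^J\le R$, then for each center there are $T$ consecutive unoccupied indices $j$ with $r_*\le4^j<4^J$. Set $r^*:=4^J$ and $R_0:=r^*/c_0$. For $R\ge R_0$, every point of $Z$ is the center of an isolating disc with radius in $[r_*,r^*]$.

Consider the clusters defined by such discs. If $K\subsetneq K'$ are clusters, the points of $K'\setminus K$ are at distance at least $1$ from $K$. Since the diameters are at most $2r^*$, increasing chains in this family are finite. We call its maximal elements \emph{cores}. They partition $Z$ and have nonzero degrees. Each core is at distance at least $3r_*$ from the rest of $Z$, so the cores form a locally finite family. It remains to show that their degrees have the same sign.

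\smallskip\noindent
{\it Step 4. A marked point in each core.} Let $K$ be a core of positive degree. We claim that there is $a_K\in K$ such that every cluster $K'$ with $a_K\in K'\subset K$ has positive degree. Otherwise, $K$ is covered by clusters of nonpositive degree contained in $K$. Extract a finite subcover and keep its maximal elements. They partition $K$, which contradicts the additivity of the degree.

In a core of negative degree, we choose $a_K$ in the same way, with the signs reversed.

\smallskip\noindent
{\it Step 5. Only one sign occurs.} Suppose that both signs occur. Let $\rho_*\ge3r_*$ be the infimum of the distances between marked points of cores of opposite signs. Choose a positive core $K_+$ and a negative core $K_-$ whose marked points $a$ and $b$ satisfy $\rho:=|a-b|<2\rho_*$.

Let $B_r(a)$ be an isolating disc with $r\le\rho/2$, and let $K'$ be its cluster. If $K'\subset K_+$, then $K'$ has positive degree by Step 4. Otherwise, $K'\supsetneq K_+$. By the maximality of $K_+$, no core contains $K'$. So every core that meets $K'$ is contained in it, and $K'$ is a finite union of cores. Their marked points are at distance less than $\rho_*$ from $a$, so all these cores are positive. Again, $K'$ has positive degree.

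The same argument applies around $b$. Proposition \ref{nodipole} gives $\rho\le\rho_0\le r_*$, whereas $\rho\ge3r_*$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\ve_0=1/R_0$. Apply Lemma \ref{holder} and Proposition \ref{cores} to $y\mapsto u(\Phi(\ve y))$, with $R=1/\ve$. The degrees $d_i$ have sum $d$. Since they are nonzero and of one sign, there are at most $|d|$ of them. Let $\omega_i$ be the image of the convex set $B_{r_i}(x_i)\cap B_R(0)$ under $y\mapsto\Phi(\ve y)$.
\end{proof}

\section{Estimates away from the bad discs. The potential energy}

In this section, $\ve\le\ve_0$ and $u$ is as in Theorem \ref{main}. We choose a point $a_i\in\omega_i$ for each $i$, and set $\delta(x):=\min(1,|x-a_1|,\dots,|x-a_N|)$.

\begin{theo}\label{away}
There are $\beta>0$ and $C$, depending only on the data, such that
\begin{gather}
\big||u(x)|-1\big|\le C\big(\ve/\delta(x)\big)^\beta\qquad\text{in }\Om,\label{decay}\\
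\int_\Om\big||u|-1\big|\,e_\ve(u)\le C,\label{mixed}\\
E_\ve\Big(u,\Om\setminus\bigcup_iB_t(a_i)\Big)\le C\ln(2/t)\qquad\text{for }\ve\le t\le1.\label{outer}
\end{gather}
\end{theo}

\begin{proof}
We prove the equivalent statements in the normalized setting. We use the centers $x_i$ of Proposition \ref{cores}, and write $\delta(y)=\min(R,|y-x_1|,\dots,|y-x_N|)$.

\smallskip\noindent
{\it Proof of \eqref{decay}.} Since $u$ is bounded, we may assume that $\delta(y)\ge4r^*/c_0$. Then $B_{\delta(y)/2}(y)$ misses $Z$. Set $Y(r):=E(u,B_r(y))$. Lemma \ref{zero} and hole filling give
\begin{equation}\label{fill}
Y(r)\le\theta Y(4r)+r^2/R^2\qquad\text{for }1\le r\le c_0\delta(y)/4 .
\end{equation}
Let $k$ be the largest integer with $4^k\le c_0\delta(y)$. By iteration and Proposition \ref{log},
\[
Y(1)\le\theta^k\big(Y(4^k)+C\big)\le Ck\theta^k.
\]
Now \eqref{pointwise} gives $||u(y)|-1|\le C\delta(y)^{-\beta}$.

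\smallskip\noindent
{\it Proof of \eqref{mixed}.} Proposition \ref{log} gives $E(u,\Om\cap\{\delta\le2^{j+1}\})\le C(j+1)$ for $j\ge0$. By \eqref{decay} and the boundedness of $u$, the integral is at most $C\sum_{j\ge0}(j+1)2^{-\beta j}$.

\smallskip\noindent
{\it Proof of \eqref{outer}.} Write $g(z)=z^de^{i\psi(z)}$ on $\so$, and extend $\psi$ to a Lipschitz function on the unit disc. With $z=y/R$ and $z_j=x_j/R$, define
\[
u_0(y):=e^{i\psi(z)}\prod_{j=1}^N\left(\frac{(z-z_j)(1-\overline{z_j}z)}{|z-z_j|\,|1-\overline{z_j}z|}\right)^{d_j}\qquad\text{in }\Om.
\]
On $|z|=1$ each fraction equals $z$, so we may extend $u_0$ by $G$ outside $\Om$. Since $|1-\overline{z_j}z|\ge|z-z_j|$, we have $|\nabla u_0|\le C/\delta$. Set
\[
H(t):=E\Big(u,\Om\setminus\bigcup_jB_t(x_j)\Big).
\]

Call a radius $r\in[4r^*,R]$ \emph{good} if no distance $|x_i-x_j|$ lies in $[r/4,8r]$. For such $r$, the relation $|x_i-x_j|<r/4$ is an equivalence relation. Choose a point $x$ in each class. The discs $\overline B_{4r}(x)$ are disjoint. The annuli $A(x,r)$ are at distance at least $3r/4$ from every $x_j$, so they miss $Z$, and $u$ and $u_0$ have the same degree on them.

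Take the competitor equal to $u$ in the discs $B_r(x)$, equal to $u_0$ outside the discs $B_{4r}(x)$, and given by Lemma \ref{glue} in between. Comparison on $\Om\setminus\bigcup_xB_r(x)$ gives
\[
H(16r)\le H(r)\le C\big(H(r/4)-H(16r)\big)+C\ln(2R/r),
\]
and hence
\begin{equation}\label{H}
H(16r)\le\theta H(r/4)+\ln(2R/r).
\end{equation}

Let $1\le t\le R$ and $t_k:=64^{-k}t$. Let $n$ be the first index with $t_n<64r^*$. The radius $t_k/16$ is good for all but at most $N^2$ indices $k<n$. We use \eqref{H} at the good indices, and $H(t_k)\le H(t_{k+1})$ at the others. This yields
\[
H(t)\le C\theta^nH(t_n)+C\sum_{k<n}\theta^k\big(k+\ln(2R/t)\big).
\]
Finally, $H(t_n)\le C\ln R\le C(n+\ln(2R/t))$. Therefore $H(t)\le C\ln(2R/t)$.
\end{proof}

\begin{coro}\label{compact}
Let $u_\ve\in H^1_g$ be $Q$-minimizers of $E_\ve$, with $\ve\to0$. Then $(u_\ve)$ is bounded in $W^{1,p}(\Om)$ for $1\le p<2$. A subsequence converges weakly in these spaces to an $\so$-valued map. It also converges weakly in $H^1$ outside any neighborhood of a set of at most $|d|$ points of $\overline\Om$.
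\end{coro}

\begin{proof}
By \eqref{outer} and H\"older's inequality, the integral of $|\nabla u_\ve|^p$ over $\{t\le\delta\le2t\}$ is at most $Ct^{2-p}\ln^{p/2}(2/t)$. This is summable over dyadic $t$. The set $\{\delta\le2\ve\}$ has bounded energy by Lemma \ref{holder}. Pass to a subsequence along which $N$ is constant and the points $a_i$ converge, and use \eqref{decay} and \eqref{outer}.
\end{proof}

For the model energy, the Euler-Lagrange equation turns \eqref{mixed} into the classical bound.

\begin{coro}\label{potential}
Let $u$ minimize \eqref{weighted} in $H^1_g$. Then Theorems \ref{main} and \ref{away} apply with $Q=\Lambda^2$, and
\[
\int_\Om\big|\nabla|u|^2\big|^2+\frac1{\ve^2}\int_\Om(1-|u|^2)^2\le C(\Lambda,\Om,g).
\]
\end{coro}

\begin{proof}
Since $u$ is bounded, we may test the equation with $(1-|u|^2)u\in H^1_0$. We obtain
\begin{equation}\label{test}
\frac12\int_\Om M\nabla|u|^2\cdot\nabla|u|^2+\frac1{\ve^2}\int_\Om q|u|^2(1-|u|^2)^2=\int_\Om(1-|u|^2)\,M\nabla u\cdot\nabla u .
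\end{equation}
The right-hand side is bounded by \eqref{mixed}. By Theorem \ref{main}, the set $\{|u|\le1/2\}$ has area at most $C\ve^2$.
\end{proof}

Next, let $\mu$ be a measurable pinning term with $\Lambda^{-1}\le\mu\le\Lambda$, and consider
\[
\mathcal P_\ve(u):=\frac12\int_\Om M\nabla u\cdot\nabla u+\frac1{4\ve^2}\int_\Om(\mu-|u|^2)^2 .
\]
Let $U$ minimize $\mathcal P_\ve$ among real functions with trace $1$. Taking the absolute value and truncating, we may assume that $\Lambda^{-1/2}\le U\le\Lambda^{1/2}$.

\begin{coro}\label{pinning}
Let $u$ minimize $\mathcal P_\ve$ in $H^1_g$. Then $u/U$ satisfies the conclusions of Theorems \ref{main} and \ref{away}, and $\ve^{-2}\int_\Om(U^2-|u|^2)^2\le C$. The constants, including $\ve_0$, depend only on $\Lambda$, $\Om$, and $g$.
\end{coro}

\begin{proof}
We use the substitution of Lassoued and Mironescu \cite{lm}. For bounded $v\in H^1_g$, testing the equation of $U$ with $U(|v|^2-1)$ gives
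\[
\mathcal P_\ve(Uv)=\mathcal P_\ve(U)+\frac12\int_\Om U^2M\nabla v\cdot\nabla v+\frac1{4\ve^2}\int_\Om U^4(1-|v|^2)^2 .
\]
Radial truncation shows that $|u|\le\Lambda^{1/2}$. It also shows that the last two terms may be minimized over bounded maps alone. Thus $u/U$ minimizes an energy of the form \eqref{weighted}, with $\Lambda^2$ in place of $\Lambda$.
\end{proof}

We end the section by showing that the vortices need not repel each other.

\begin{prop}\label{example}
Let $\Om$ be the unit disc, with polar coordinates $(r,\vartheta)$. Let $g=e^{id\vartheta}$, with $d\ge2$, and fix $k>d^2$. Take $q=1$ and
\[
M\nabla u\cdot\nabla u=k|\partial_ru|^2+k^{-1}r^{-2}|\partial_\vartheta u|^2 .
\]
Then all the bad discs of a minimizer of \eqref{weighted} lie in $B_{C\ve}(0)$, with $C=C(k,d)$.
\end{prop}

\begin{proof}
The map $\min(1,r/\ve)e^{id\vartheta}$ shows that the minimal energy is at most $(\pi d^2/k)\ln(1/\ve)+C$. Extend $u$ by $e^{id\vartheta}$ to $B_2(0)$, at a bounded cost. By \eqref{mixed}, replacing $u$ with $u/|u|$ outside the bad discs increases the energy of that region by at most $C$.

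Suppose that $\rho:=|a_1|=\max_i|a_i|$ is large compared with $\ve$. The circles $|x|=t$, with $2\rho<t<2$, have degree $d$. They contribute at least $(\pi d^2/k)\ln(1/\rho)$.

The change of variables $re^{i\vartheta}\mapsto\rho^{1-1/k}r^{1/k}e^{i\vartheta}$ turns the gradient term into the Dirichlet integral. On $B_{\rho/2}(a_1)$ it is bi-Lipschitz, with a constant depending only on $k$. In the new variable, consider the circles of radius $t\in(C\ve,c\rho)$ around the image of $a_1$. Except for a set of radii of measure at most $C\ve$, they avoid the bad discs, and then have degree at least one by Theorem \ref{main}. They contribute at least $\pi\ln(\rho/\ve)-C$.

Comparing with the upper bound, we find $\pi(1-d^2/k)\ln(\rho/\ve)\le C$.
\end{proof}

\section{Entire quasi-minimizers}

In this last section, $\ve=1$ and $\Om=\R^2$. Minimality refers to compactly supported perturbations, as in Section \ref{prelim}.

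\begin{theo}\label{entire}
Let $u\in H^1_{loc}(\R^2;\C)$ be a $Q$-minimizer of $E_1$. There are $C$ and $\beta>0$, depending only on $Q$, such that the following hold.
\begin{enumerate}
\item $|u|\le C$, and $E_1(u,B_r(x))\le C\ln r$ for all $x\in\R^2$ and $r\ge2$.
\item Either $u$ is a constant of modulus one, or there are $N\ge1$ disjoint discs $B_{r_i}(x_i)$, with $r_i\le C$, outside which $3/4\le|u|\le5/4$. Their degrees are nonzero and of one sign, and $N\le\sum_i|d_i|\le C$.
\item In the second case, $||u(y)|-1|\le C(\min_i|y-x_i|)^{-\beta}$ and $\int_{\R^2}||u|-1|\,e_1(u)\le C$.
\end{enumerate}
If $u$ is an entire minimizer of \eqref{weighted}, then moreover $\int_{\R^2}(1-|u|^2)^2\le C(\Lambda)$.
\end{theo}

\begin{proof}
Item 1 is contained in Lemma \ref{holder} and Proposition \ref{log}.

\smallskip
If $Z=\emptyset$, Lemma \ref{zero} and hole filling give $E(u,B_r(0))\le\theta E(u,B_{4r}(0))$ for all $r\ge1$. Hence $E(u,B_r(0))\le C\theta^k\ln(4^kr)$ for every $k\ge1$. Letting $k\to\infty$, we see that $u$ is a constant of modulus one.

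Otherwise, consider the discs of Proposition \ref{cores}. Take finitely many of them, and let $D$ be the sum of the corresponding $|d_i|$. Choose $j_0$ such that these discs lie in $B_{4^{j_0}}(0)$ and $4^{j_0}>r^*$. If $j\ge j_0$ is unoccupied for the center $0$, the circle of radius $2\cdot4^j$ meets none of the discs of the family. Since all their degrees have one sign, the degree on $A(0,4^j)$ has absolute value at least $D$. So this annulus has energy at least $cD^2$. By Corollary \ref{occupied} and item 1,
\[
cD^2\big(J-j_0-C\sqrt J\,\big)\le CJ\qquad\text{for all }J>j_0 .
\]
Letting $J\to\infty$ gives $D\le C$. This proves item 2. Item 3 follows from the proofs of \eqref{decay} and \eqref{mixed}, which apply with $R=\infty$ now that $N\le C$.

\smallskip
For the last assertion, we may assume that $u$ is not constant. Test the equation with $\chi(1-|u|^2)u$, where $\chi=1$ on $B_r(0)$, $\chi=0$ outside $B_{2r}(0)$, and $|\nabla\chi|\le1/r$. We obtain \eqref{test} with the weight $\chi$, together with a term containing $\nabla\chi$. By items 1 and 3, this term is at most $Cr^{-\beta}\sqrt{\ln r}$ for large $r$. We let $r\to\infty$ and conclude as in Corollary \ref{potential}.
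\end{proof}

\end{document}
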